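# The variance of the area of the planar Brownian convex hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the variance of the area of the convex hull of planar Brownian motion, for which only bounds and simulation estimates were known. We also compute the variance for the Brownian bridge, and the covariance of area and perimeter for both processes. The proof reduces these moments to the law of two tangent lengths, which we find by the kernel method of two-queue theory.

## 1. Introduction

Let $A$ and $L$ be the area and perimeter of the convex hull of standard planar Brownian motion on $[0,1]$. Let $A^\circ$ and $L^\circ$ be the same quantities for the standard planar Brownian bridge.

### Previous results

The means are known: $EL=\sqrt{8\pi}$ (Letac and Takács [10]), $EA=\pi/2$ (El Bachir [3]), and $EL^\circ=\sqrt{\pi^3/2}$, $EA^\circ=\pi/3$ (see [4, 11]). Goldman [4] computed $\operatorname{Var}L^\circ$. Wade and Xu [14] expressed $\operatorname{Var}L$ as an explicit integral, using the Rogers–Shepp formula [12] for correlated Brownian maxima.

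For the area, Wade and Xu proved
$$8.15\times10^{-7}\le \operatorname{Var}A\le 5.22 .$$
The exact evaluation was left open; see [15, §7.2]. Schawe, Hartmann and Majumdar [13] obtained the simulation estimate $0.3078(3)$. The July 2026 account in [8] still records only the Wade–Xu bounds. Kabluchko [6] has since found the probability that the hull covers a given point, which determines the mean area but not its variance.

The perimeter is linear in the support function $h$, so its variance requires only the correlation of two maxima. The area involves $h'^2$, so its variance depends on where in the plane the two maxima are attained.

### New results

For $0<\alpha<\pi$, define functions of $\nu\in\mathbb R$ by
$$g_1(\nu)=\tanh\frac{\alpha\nu}{2},\qquad g_{j+1}(\nu)=\int_{\mathbb R}\frac{x\,g_j(x)}{2\cosh(\pi(x-\nu)/2)}\,dx. \tag{1}$$
Only $g_2$ appears in the theorems. Write $\operatorname{Si}(\pi)=\int_0^\pi x^{-1}\sin x\,dx$.

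**Theorem 1.** Let
$$Q(\alpha)=\int_0^\infty\frac{\nu^2\tanh(\pi\nu/2)}{\sinh\alpha\nu}\,g_2(\nu)^2\,d\nu .$$
Then
$$\operatorname{Var}A=\frac{3\zeta(3)}8\Big(\pi\operatorname{Si}(\pi)-1+\frac2{\pi^2}\Big)-\frac{\pi^2}4+\frac\pi4\int_0^\pi\Big(Q(\alpha)-\frac{36\zeta(3)}{\alpha^5}\Big)\sin\alpha\,d\alpha .$$

**Theorem 2.** Let
$$\Psi(\alpha)=\frac\pi2\int_0^\infty\frac{\alpha z\,(\pi^4-\alpha^4z^4)}{\sinh(\alpha z)\cosh^2(\pi z/2)}\,dz .$$
Then
$$\operatorname{Var}A^\circ=\frac{\pi^4}{432}\big(\pi\operatorname{Si}(\pi)-1\big)-\frac{13\pi^2}{120}+\frac\pi{30}\int_0^\pi\Big(\Psi(\alpha)-\pi^4+\frac{\pi^4\alpha^2}{18}\Big)\frac{\sin\alpha}{\alpha^5}\,d\alpha .$$

In both theorems the integrand in $\alpha$ is bounded.

If $\int_\varepsilon^\pi F=c_3\varepsilon^{-3}+c_1\varepsilon^{-1}+c_0+o(1)$ as $\varepsilon\downarrow0$, we write $\mathrm{f.p.}\int_0^\pi F=c_0$ for the finite part.

**Theorem 3.** Let
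$$U(\alpha)=\int_0^\infty\frac{\nu^2g_2(\nu)}{\cosh^2(\alpha\nu/2)}\,d\nu,\qquad U^\circ(\alpha)=\int_0^\infty\frac{\nu^3\tanh\pi\nu}{\sinh^2\alpha\nu}\,d\nu .$$
Then
$$E[AL]=-\frac{2\sqrt{2\pi}}3\ \mathrm{f.p.}\!\int_0^\pi(1-\cos\alpha)\,U\,d\alpha,\qquad E[A^\circ L^\circ]=-\pi\sqrt{2\pi}\ \mathrm{f.p.}\!\int_0^\pi(1-\cos\alpha)\,U^\circ\,d\alpha .$$

Together with [4, 14], these theorems give the full covariance matrices of $(A,L)$ and $(A^\circ,L^\circ)$. Theorem 1 also evaluates the universal constant $v_0=\operatorname{Var}A$ in the limit $n^{-2}\operatorname{Var}A_n\to v_0\det\Sigma$ of [14]. Here $A_n$ is the hull area of an $n$-step centred random walk whose steps have covariance $\Sigma$ and a finite moment of order greater than four. We do not treat walks with drift.

Approximate quadrature gives
$$\operatorname{Var}A\approx0.3076,\qquad \operatorname{Var}A^\circ\approx0.0875,\qquad \operatorname{Cov}(A,L)\approx0.55,\qquad \operatorname{Cov}(A^\circ,L^\circ)\approx0.17 .$$
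The first value agrees with the simulation in [13]. These decimals are not certified and are not used in the proofs.

### Method

Kapodistria, Saxena, Boxma and Kella [7] study two workloads that are suprema driven by one Brownian motion. They restrict the transform equation to the zero set of its kernel. This leaves a boundary value problem on a parabola for the unknown boundary transform, which a conformal map solves. The general method is described in [1].

We apply this idea with two values of the support function in the role of the workloads. The parabola becomes a hyperbola (§4). Two further steps connect its solution to the area. The first is a geometric identity for $A^2$ in terms of tangent lengths (§2), in the spirit of the Crofton–Hurwitz formulas [2]. The second is a decomposition of the path at its two points of tangency (§3), analogous to the decomposition of a Brownian loop at one extreme point [9].

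## 2. Reduction to tangent lengths

Let $C\subset\mathbb C$ be compact and convex, with support function $h(\theta)=\max_{z\in C}\operatorname{Re}(ze^{-i\theta})$. In this section $A$ and $L$ denote its area and perimeter. For all but countably many $\theta$ the maximizer is unique and equals $p(\theta)=e^{i\theta}(h+ih')(\theta)$.

The classical formulas $L=\int h$ and $A=\frac12\int(h^2-h'^2)$, with integrals over $[0,2\pi]$, give
$$\int e^{-i\theta}p\,d\theta=L,\qquad \int e^{-2i\theta}p^2\,d\theta=2A .$$
Also $\int e^{-2i\theta}p\,d\theta=i\int(e^{-i\theta}h)'\,d\theta=0$. Put $D=p(\theta')-p(\theta)$. In the binomial expansions of the following integrals only one term survives, and we get
$$\iint e^{-2i\theta-2i\theta'}D^4\,d\theta\,d\theta'=24A^2,\qquad \iint e^{-2i\theta-i\theta'}D^3\,d\theta\,d\theta'=6AL. \tag{2}$$

Take $\theta'=\theta+\varphi$ with $\varphi=\pi-\alpha\in(0,\pi)$. The two support lines bound a wedge of opening $\alpha$ containing $C$. The *tangent lengths* $a,b$ are the distances from its apex to $p(\theta)$ and $p(\theta')$. Thus $D=ie^{i\theta}(a+be^{i\varphi})$, and the real parts of the integrands in (2) are, respectively,
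$$6a^2b^2-4(a^3b+ab^3)\cos\alpha+(a^4+b^4)\cos2\alpha,\qquad (3ab^2-a^3)\sin\alpha-b^3\sin2\alpha. \tag{3}$$

Now let $C$ be random, with a law invariant under rotations and reflections, and with $E(\operatorname{diam}C)^4<\infty$. Set
$$\mu_{jk}(\alpha)=E[a^jb^k]=\mu_{kj}(\alpha),\qquad j+k\le4 .$$
These moments are finite because $a,b\le\operatorname{diam}C/\sin\alpha$.

**Lemma 4.**

(i) If $\mu_{31}/\sin\alpha=c\alpha^{-5}+c'\alpha^{-3}+O(\alpha^{-1})$ as $\alpha\downarrow0$, for some constants $c,c'$, then
$$EA^2=\pi\ \mathrm{f.p.}\!\int_0^\pi\mu_{22}\,d\alpha .$$

(ii) If $\mu_{21}/\sin\alpha=c\alpha^{-4}+O(\alpha^{-2})$ as $\alpha\downarrow0$, for some constant $c$, then
$$E[AL]=-2\pi\ \mathrm{f.p.}\!\int_0^\pi\mu_{21}\tan(\alpha/2)\,d\alpha .$$

*Proof.* Fix $\theta$. By rotation invariance, $p(\theta)$ is almost surely unique. We have
$$a\sin\varphi=h(\theta')-\operatorname{Re}\big(p(\theta)e^{-i\theta'}\big).$$
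The right side is Lipschitz in $\varphi$, with derivative $\operatorname{Im}(De^{-i\theta'})=a\cos\varphi+b$ almost everywhere. Hence $\partial_\alpha a=-b/\sin\alpha$. For $\alpha\ge\pi/2$ we have $a\le|D|$, so $a\to0$ as $\alpha\uparrow\pi$. Tonelli's theorem gives
$$\mu_{j+1,0}(\varepsilon)=(j+1)\int_\varepsilon^\pi\frac{\mu_{j1}(\alpha)}{\sin\alpha}\,d\alpha. \tag{4}$$

Take expectations of real parts in (2). By reflection invariance, the ranges $\varphi\in(0,\pi)$ and $\varphi\in(-\pi,0)$ contribute equally. Using (3) and the derivative of (4), we obtain
$$24\,EA^2=4\pi\int_0^\pi\Big[6\mu_{22}+(\mu_{40}\sin2\alpha)'\Big]d\alpha,$$
$$6\,E[AL]=-4\pi\int_0^\pi\Big[3\mu_{21}\tan\frac\alpha2+\big(\mu_{30}\,(\sin^2\alpha+1-\cos\alpha)\big)'\Big]d\alpha .$$
Both bracketed expressions are bounded, since $|D|\le\operatorname{diam}C$.

Integrate over $(\varepsilon,\pi)$. The boundary terms at $\pi$ vanish. In case (i), (4) gives $\mu_{40}(\varepsilon)=c\varepsilon^{-4}+2c'\varepsilon^{-2}+O(|\log\varepsilon|)$. In case (ii), it gives $\mu_{30}(\varepsilon)=c\varepsilon^{-3}+O(\varepsilon^{-1})$. In each case the boundary term at $\varepsilon$ is a linear combination of $\varepsilon^{-3}$ and $\varepsilon^{-1}$, plus $o(1)$. So the finite parts exist and have the stated values. ∎

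From now on, $\mu_{jk}$ and $\mu^\circ_{jk}$ refer to Brownian motion and the bridge of duration one.

## 3. The law of the tangent lengths

Let $W=\{re^{i\psi}:r>0,\ 0<\psi<\alpha\}$, with open sides $F_1$ (where $\psi=0$) and $F_2$ (where $\psi=\alpha$). We label a point of a side by its distance from the apex.

Let $p^W_t$ be the transition density of Brownian motion $B$ killed at its exit time $\tau$ from $W$. The Dirichlet Green function and Poisson kernels of $1-\Delta$ in $W$ are
$$G(x,y)=\tfrac12\int_0^\infty e^{-t/2}p_t^W(x,y)\,dt,\qquad P_i(x,a)\,da=E_x\big[e^{-\tau/2};\,B_\tau\in F_i,\ |B_\tau|\in da\big].$$
The function $G$ is symmetric. By odd reflection, it is smooth up to the open sides, away from the diagonal. The kernel $P_i(x,a)$ is the inward normal derivative of $G(x,\cdot)$ at $a\in F_i$.

Let $H(a,b)$ be the mixed inward normal derivative of $G$ at $a\in F_1$ and $b\in F_2$. Reflection in the bisector shows that $H(a,b)=H(b,a)$. If $z\in W$ tends to $a\in F_1$ and $d=\operatorname{dist}(z,F_1)$, then, locally uniformly in $a$, $b$ and $x$,
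$$G(z,x)/d\to P_1(x,a),\qquad P_2(z,b)/d\to H(a,b). \tag{5}$$
The same holds with the sides interchanged.

The first limit also holds in $L^1(dx)$. Indeed, $G(z,\cdot)/d$ is dominated by its half-plane analogue. That analogue converges pointwise, and its integral $(1-e^{-d})/d$ tends to $1$, the integral of its limit. Generalized dominated convergence therefore applies. In particular,
$$m(a):=\int_WP_1(x,a)\,dx=\int_WP_2(x,a)\,dx\le1 .$$

**Lemma 5.** Let $j,k\ge1$ and $n=j+k\in\{3,4\}$. Then
$$\mu_{jk}=\frac{2\sin\alpha}{2^{n/2}\,\Gamma(1+n/2)}\iint a^jb^k\,m(a)H(a,b)m(b)\,da\,db. \tag{6}$$
Moreover, provided the following integral is finite,
$$\mu_{jk}^\circ=\kappa_n\sin\alpha\iint a^jb^kH(a,b)^2\,da\,db,\qquad \kappa_3=\sqrt{2\pi},\quad\kappa_4=\pi. \tag{7}$$

*Proof.* Let $\mathbb P_t$ and $\mathbb P^\circ_t$ be the laws of the motion and the bridge of duration $t$, started at $0$. Define the path measures
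$$\mathbb M=\int_0^\infty\tfrac12e^{-t/2}\,\mathbb P_t\,dt,\qquad \mathbb M^\circ=\int_0^\infty\tfrac12e^{-t/2}\,\mathbb P_t^\circ\,\frac{dt}{2\pi t}.$$
Let $d_i$ be the signed distance to the line containing $F_i$, taken positive on $W$. For almost every path $\omega$, the minimum of $d_i(\omega)$ is attained at a unique time $\sigma_i$, which is neither the initial nor the final time.

Choose $x=x(\omega)\in W$ so that both minima for $x+\omega$ equal zero. The translated path touches the two lines at distances $a,b$ from the apex, and these are its tangent lengths. Let $y\in W$ be its endpoint.

*Step 1: the joint density.* Let $W_\varepsilon=\{d_1>-\varepsilon,\ d_2>-\varepsilon\}$. Consider the set of $z\in W$ for which $z+\omega$ meets both lines and stays in $W_\varepsilon$. It is contained in the parallelogram
$$\{z:-\varepsilon<d_i(z-x)\le0,\ i=1,2\},$$
which has area $\varepsilon^2/\sin\alpha$. For small $\varepsilon$ the two sets are equal.

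For such $z$, let $\tau_1,\tau_2$ be the first hitting times of the two lines by $z+\omega$. Let $a_z,b_z$ be the hitting positions and $y_z$ the endpoint. By uniqueness of the minima, $\tau_i\to\sigma_i$ as $\varepsilon\downarrow0$, uniformly over the parallelogram. For $\Phi\in C_c(W\times(0,\infty)^2\times W)$, dominated convergence gives
$$\mathbb M[\Phi(x,a,b,y);\sigma_1<\sigma_2]=\lim_{\varepsilon\downarrow0}\frac{\sin\alpha}{\varepsilon^2}\int_W\mathbb M\big[\Phi(z,a_z,b_z,y_z);\ \tau_1<\tau_2<\infty,\ z+\omega\subset W_\varepsilon\big]\,dz .$$
The same holds for $\mathbb M^\circ$: the support of $\Phi$ bounds the diameter of the path from below, and such paths have finite $\mathbb M^\circ$-measure.

Apply the strong Markov property at $\tau_1$ and $\tau_2$. The three pieces of the path contribute:

1. the factor $P_1(z,a)\,da$;
2. the Poisson kernel of $\{d_1>-\varepsilon,\ d_2>0\}$ from $a\in F_1$ to $b\in F_2$, times $db$;
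3. the Green function of $W_\varepsilon$ from $b$ to $y$, times $dy$.

For $\mathbb M^\circ$, the last factor is evaluated at $y=z$ and is not integrated. Both auxiliary wedges are translates of $W$ by $O(\varepsilon)$. By (5), the last two kernels equal $\varepsilon H(a,b)+o(\varepsilon)$ and $\varepsilon P_2(y,b)+o(\varepsilon)$, uniformly on the support of $\Phi$.

So on $\{\sigma_1<\sigma_2,\ ab>0\}$ the joint density is
$$\sin\alpha\,P_1(x,a)\,H(a,b)\,P_2(y,b),$$
with $y=x$ for the bridge. Integrate out the endpoints and add the symmetric contribution of $\sigma_2<\sigma_1$. On $(0,\infty)^2$, the pair $(a,b)$ then has density
$$2\sin\alpha\;m(a)H(a,b)m(b)\ \text{ under }\mathbb M,\qquad 2\sin\alpha\;H(a,b)N(a,b)\ \text{ under }\mathbb M^\circ,$$
where $N(a,b)=\int_WP_1(x,a)P_2(x,b)\,dx$. Brownian scaling gives (6), and also
$$\frac{2^{n/2}\Gamma(n/2)}{4\pi}\,\mu^\circ_{jk}=\sin\alpha\iint a^jb^k\,2HN\,da\,db. \tag{8}$$

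*Step 2: removing $N$.* Let $P_2^\lambda$ and $H_\lambda$ be the kernels for $\lambda-\Delta$, where $\lambda>1$. By scaling, $H_\lambda(a,b)=\lambda H(\sqrt\lambda a,\sqrt\lambda b)$. The resolvent identity reads
$$P_2(z,b)-P_2^\lambda(z,b)=(\lambda-1)\int_WG(z,x)P_2^\lambda(x,b)\,dx .$$
Integrate it against a test function of $b$, and use (5) and its $L^1$ form. This gives, almost everywhere,
$$H-H_\lambda=(\lambda-1)N_\lambda,\qquad N_\lambda(a,b)=\int_WP_1(x,a)P_2^\lambda(x,b)\,dx .$$
Multiply by $a^jb^k(H+H_\lambda)$, integrate, and use the scaling relation:
$$\iint a^jb^k(H+H_\lambda)N_\lambda=\frac{1-\lambda^{1-n/2}}{\lambda-1}\iint a^jb^kH^2 .$$
As $\lambda\downarrow1$, we have $H_\lambda\uparrow H$ and $N_\lambda\uparrow N$. Hence $\iint a^jb^k\,2HN=(n/2-1)\iint a^jb^kH^2$. Substituting this in (8) proves (7). ∎

## 4. Solving the kernel equation

Let $K$ denote the modified Bessel function of the second kind. Shifting the contour in its usual integral representation gives
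$$\int_{\mathbb R}e^{i\nu w}e^{-r\cosh(w+i\psi)}\,dw=2e^{\nu\psi}K_{i\nu}(r),\qquad|\psi|<\pi/2. \tag{9}$$
Consequently, for complex $\nu$ and $0\le\psi<\pi/2$,
$$|K_{i\nu}(r)|\le e^{-\psi|\operatorname{Re}\nu|}K_{\operatorname{Im}\nu}(r\cos\psi). \tag{10}$$
For $\nu\ge0$, the choice $\psi=\pi/2-1/(1+\nu)$ yields
$$|K_{i\nu}(r)|\le3e^{-\pi\nu/2}K_0\big(r/(2+2\nu)\big). \tag{11}$$

We also use the Kontorovich–Lebedev theorem [16, Ch. 2]. It states that $\phi\mapsto\int_0^\infty\phi(r)K_{i\nu}(r)\,dr/r$ extends to a unitary map from $L^2((0,\infty),dr/r)$ onto $L^2((0,\infty),\rho)$, where
$$\rho(d\nu)=2\pi^{-2}\,\nu\sinh(\pi\nu)\,d\nu .$$

The next lemma is the classical separation of variables in a wedge.

**Lemma 6.**
$$ab\,H(a,b)=\int_0^\infty K_{i\nu}(a)K_{i\nu}(b)\,\frac{\nu}{\sinh\alpha\nu}\,\rho(d\nu).$$

*Proof.* For $\nu>0$, the function $u(re^{i\psi})=K_{i\nu}(r)\sinh(\nu\psi)/\sinh(\nu\alpha)$ is a bounded solution of $\Delta u=u$ in $W$. Brownian motion does not hit the apex, so optional stopping gives $\int P_2(x,b)K_{i\nu}(b)\,db=u(x)$.

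Comparison with a half-plane bounds $P_2(x,\cdot)$ by a Cauchy density. Thus $b\mapsto bP_2(x,b)$ lies in $L^2(db/b)$, and inversion gives
$$bP_2(re^{i\psi},b)=\int_0^\infty K_{i\nu}(r)K_{i\nu}(b)\frac{\sinh\nu\psi}{\sinh\nu\alpha}\,\rho(d\nu).$$
Apply $r^{-1}\partial_\psi$ at $\psi=0$. The bound (11) justifies differentiating under the integral. ∎

It remains to find the boundary function $m$. Set
$$M_j(\nu)=\int_0^\infty a^{j-1}m(a)K_{i\nu}(a)\,da .$$
Let $s_j(\nu)=\sinh(\pi\nu/2)$ for odd $j$, and $s_j(\nu)=\cosh(\pi\nu/2)$ for even $j$.

**Lemma 7.** For $j\ge1$ and real $\nu$, we have $s_j(\nu)M_j(\nu)=\frac\pi2g_j(\nu)$.

*Proof.* Put $\gamma_j=\frac2\pi s_jM_j$. We show that the $\gamma_j$ satisfy (1).

An exponential $e^{-\xi\cdot x}$ solves $\Delta u=u$ exactly when the kernel $1-\xi_1^2-\xi_2^2$ vanishes. Parametrizing these zeros gives the solutions
$$u_w(re^{i\psi})=\exp\{-r\cosh(w+i(\psi-\alpha/2))\}.$$
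For real $w$ they are bounded and integrable on $W$, because $\alpha<\pi$.

Integrate the identity $u_w(x)=E_x[e^{-\tau/2}u_w(B_\tau)]$ over $x\in W$. With $\hat m(s)=\int_0^\infty e^{-sa}m(a)\,da$, this gives the kernel equation
$$\hat m\big(\cosh(w-i\alpha/2)\big)+\hat m\big(\cosh(w+i\alpha/2)\big)=\int_{-\alpha/2}^{\alpha/2}\frac{d\psi}{\cosh^2(w+i\psi)}. \tag{12}$$
It prescribes $\operatorname{Re}\hat m$ on a branch of a hyperbola. In the variable $w$ it is a boundary value problem on a strip, so we take Fourier transforms. By (9), the left side becomes $4\cosh(\alpha\nu/2)M_1(\nu)$. The right side becomes
$$\int_{-\alpha/2}^{\alpha/2}e^{\nu\psi}\frac{\pi\nu}{\sinh(\pi\nu/2)}\,d\psi=\frac{2\pi\sinh(\alpha\nu/2)}{\sinh(\pi\nu/2)} .$$
Hence $\gamma_1=g_1$.

Now let $j\ge1$. By $m\le1$ and (10) with $\psi=\pi/4$, the function $\gamma_{j+1}$ is holomorphic near the strip $|\operatorname{Im}\nu|\le1$ and is $O(e^{\pi|\operatorname{Re}\nu|/4})$ on it. The recurrence $K_{z+1}(a)-K_{z-1}(a)=(2z/a)K_z(a)$ gives
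$$M_{j+1}(\nu-i)-M_{j+1}(\nu+i)=2i\nu M_j(\nu).$$
Since $s_{j+1}(\nu\pm i)=\pm i\,s_j(\nu)$, this says
$$\gamma_{j+1}(\nu+i)+\gamma_{j+1}(\nu-i)=2\nu\gamma_j(\nu).$$

For real $\nu$, integrate $\gamma_{j+1}(z)/\sinh(\pi(z-\nu)/2)$ around the strip. The integrand decays exponentially, and its only possible pole is at $z=\nu$. The residue theorem gives
$$\gamma_{j+1}(\nu)=\int_{\mathbb R}\frac{\gamma_{j+1}(x+i)+\gamma_{j+1}(x-i)}{4\cosh(\pi(x-\nu)/2)}\,dx=\int_{\mathbb R}\frac{x\,\gamma_j(x)}{2\cosh(\pi(x-\nu)/2)}\,dx .$$
This is the recursion (1). ∎

## 5. Brownian motion

Insert Lemma 6 into (6). By (11) and $m\le1$, Fubini's theorem applies, and the double integral in (6) equals
$$\int_0^\infty M_j(\nu)M_k(\nu)\,\frac{\nu}{\sinh\alpha\nu}\,\rho(d\nu).$$
Lemma 7 then gives
$$\frac{\mu_{22}}{\sin\alpha}=\frac{Q}4,\qquad \frac{\mu_{21}}{\sin\alpha}=\frac13\sqrt{\frac2\pi}\;U,\qquad \frac{\mu_{31}}{\sin\alpha}=\frac18\int_0^\infty\frac{\nu^2\coth(\pi\nu/2)\,g_3(\nu)}{\cosh^2(\alpha\nu/2)}\,d\nu. \tag{13}$$

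We need the behaviour of these expressions as $\alpha\downarrow0$. Let $Z$ have density $1/(2\cosh(\pi z/2))$. It is symmetric, has variance $1$, and has moments of all orders. Let $f(x)=x\tanh(x/2)$. Then (1) reads
$$g_2(\nu)=\alpha^{-1}Ef(\alpha(\nu+Z)),\qquad g_3(\nu)=E[(\nu+Z)\,g_2(\nu+Z)].$$

Since $0\le f(x)\le x^2/2$, we have $g_j(\nu)=O(\alpha(1+|\nu|)^j)$ for $j=2,3$. Therefore, replacing $\tanh(\pi\nu/2)$ by $1$ in $Q$, or $\coth(\pi\nu/2)$ by $1$ in (13), changes the integral by $O(\alpha)$.

All derivatives of $f$ of positive order are bounded. Taylor's theorem gives, uniformly in $x\in\mathbb R$,
$$\alpha g_2(x/\alpha)=f+\tfrac12\alpha^2f''+O(\alpha^4),\qquad \alpha^2g_3(x/\alpha)=xf+\alpha^2(f'+xf'')+O\big(\alpha^4(1+|x|)\big).$$
Substituting $\nu=x/\alpha$ in (13) now shows that both hypotheses of Lemma 4 hold. It also gives
$$Q(\alpha)=\alpha^{-5}\int_0^\infty\frac{x^2f^2}{\sinh x}\,dx+\alpha^{-3}\int_0^\infty\frac{x^2ff''}{\sinh x}\,dx+O(\alpha^{-1}).$$
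With $x=2y$, the first integral is
$$16\int_0^\infty y^4\tanh y\operatorname{sech}^2y\,dy=32\int_0^\infty y^3\operatorname{sech}^2y\,dy=36\zeta(3).$$
The second is
$$8\int_0^\infty y^3(1-y\tanh y)\operatorname{sech}^4y\,dy=2\int_0^\infty(y^4\operatorname{sech}^4y)'\,dy=0 .$$
Thus $Q(\alpha)=36\zeta(3)\alpha^{-5}+O(\alpha^{-1})$, and the integrand in Theorem 1 is bounded.

Repeated integration by parts gives
$$\mathrm{f.p.}\!\int_0^\pi\frac{\sin\alpha}{\alpha^3}\,d\alpha=\frac1{2\pi}-\frac{\operatorname{Si}(\pi)}2,\qquad \mathrm{f.p.}\!\int_0^\pi\frac{\sin\alpha}{\alpha^5}\,d\alpha=\frac{\operatorname{Si}(\pi)}{24}-\frac1{24\pi}+\frac1{12\pi^3}. \tag{14}$$

By Lemma 4(i) and (13),
$$EA^2=\frac\pi4\ \mathrm{f.p.}\!\int_0^\pi Q(\alpha)\sin\alpha\,d\alpha .$$
Separate the term $36\zeta(3)\alpha^{-5}$, apply (14), and subtract $(EA)^2=\pi^2/4$. This proves Theorem 1.

Since $\sin\alpha\tan(\alpha/2)=1-\cos\alpha$, Lemma 4(ii) and (13) give the first formula of Theorem 3. ∎

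## 6. The Brownian bridge

We use two special cases of [5, 6.576.4]:
$$\int_0^\infty K_{i\xi}(r)K_{i\nu}(r)\,dr=\frac{\pi^2}{4\cosh\frac{\pi(\xi+\nu)}2\cosh\frac{\pi(\xi-\nu)}2},\qquad \int_0^\infty rK_{i\nu}(r)^2\,dr=\frac{\pi\nu}{2\sinh\pi\nu}. \tag{15}$$
The computations below also establish the finiteness required in (7).

**The moments $\mu^\circ_{31}$ and $\mu^\circ_{21}$.** Lemma 6 and Parseval's identity give
$$a^2\int_0^\infty bH(a,b)^2\,db=\int_0^\infty K_{i\nu}(a)^2\frac{\nu^2}{\sinh^2\alpha\nu}\,\rho(d\nu).$$
Integrate this against $a\,da$ and against $da$. By (7) and (15),
$$\frac{\mu^\circ_{31}}{\sin\alpha}=\int_0^\infty\frac{\nu^4\,d\nu}{\sinh^2\alpha\nu}=\frac{\pi^4}{30\alpha^5},\qquad \frac{\mu^\circ_{21}}{\sin\alpha}=\sqrt{\frac\pi2}\;U^\circ .$$
Replacing $\tanh\pi\nu$ by $1$, and bounding the error with $\sinh\alpha\nu\ge\alpha\nu$, gives $U^\circ=\frac32\zeta(3)\alpha^{-4}+O(\alpha^{-2})$. So both hypotheses of Lemma 4 hold for the bridge. Part (ii) gives the second formula of Theorem 3.

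**The moment $\mu^\circ_{22}$.** Let $k(\nu)=\nu^2/\sinh\alpha\nu$, an odd function. Square the formula of Lemma 6 and integrate in $a$ and $b$, using (11) to justify Fubini's theorem. Apply (15) and the identity
$$\sinh\pi\xi\,\sinh\pi\nu=\cosh^2\tfrac{\pi(\xi+\nu)}2-\cosh^2\tfrac{\pi(\xi-\nu)}2 .$$
The result is
$$\begin{aligned}\iint a^2b^2H^2\,da\,db&=\frac14\int_0^\infty\!\!\int_0^\infty k(\xi)k(\nu)\Big[\operatorname{sech}^2\tfrac{\pi(\xi-\nu)}2-\operatorname{sech}^2\tfrac{\pi(\xi+\nu)}2\Big]d\xi\,d\nu\\&=\frac18\iint_{\mathbb R^2}k(\xi)k(\nu)\operatorname{sech}^2\tfrac{\pi(\xi-\nu)}2\,d\xi\,d\nu\\&=\frac1{8\alpha^5}\int_{\mathbb R}J(\alpha z)\operatorname{sech}^2\tfrac{\pi z}2\,dz,\end{aligned}$$
where
$$J(u)=\int_{\mathbb R}\frac{x^2(x+u)^2}{\sinh x\,\sinh(x+u)}\,dx .$$

The function $J$ is even. For $u>0$,
$$J(u)\sinh u=\int_{\mathbb R}x^2(x+u)^2\,[\coth x-\coth(x+u)]\,dx .$$
Write $\coth x=\operatorname{sgn}x+r(x)$, where $r(x)=2\operatorname{sgn}x/(e^{2|x|}-1)$. The sign terms contribute $-2\int_{-u}^0x^2(x+u)^2\,dx=-u^5/15$. The remaining terms contribute
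$$\int_{\mathbb R}r(x)\,x^2\big[(x+u)^2-(x-u)^2\big]dx=16u\int_0^\infty\frac{x^3\,dx}{e^{2x}-1}=\frac{\pi^4u}{15}.$$
Hence $J(u)=u(\pi^4-u^4)/(15\sinh u)$, and (7) gives
$$\mu^\circ_{22}=\frac{\Psi(\alpha)\sin\alpha}{30\,\alpha^5}.$$

The probability density $\frac\pi4\operatorname{sech}^2(\pi z/2)$ has variance $1/3$. Also, uniformly for real $u$,
$$\frac{u(\pi^4-u^4)}{\sinh u}=\pi^4-\frac{\pi^4u^2}6+O(u^4).$$
It follows that $\Psi(\alpha)=\pi^4-\pi^4\alpha^2/18+O(\alpha^4)$, so the integrand in Theorem 2 is bounded.

By Lemma 4(i),
$$E(A^\circ)^2=\frac\pi{30}\ \mathrm{f.p.}\!\int_0^\pi\Psi(\alpha)\,\frac{\sin\alpha}{\alpha^5}\,d\alpha .$$
By (14), the terms $\pi^4-\pi^4\alpha^2/18$ of $\Psi$ contribute
$$\frac{\pi^4}{432}\big(\pi\operatorname{Si}(\pi)-1\big)+\frac{\pi^2}{360}.$$
Subtracting $(EA^\circ)^2=\pi^2/9$ proves Theorem 2. ∎
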